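\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathrm{X}}
\newcommand{\NN}{\mathsf{Nil}}
\newcommand{\MCS}{\mathrm{MCS}}
\newcommand{\GenN}{\mathsf{Nil}^{\mathrm{gen}}}
\newcommand{\GenNz}{\mathsf{Nil}^{\mathrm{gen},0}}
\newcommand{\GenI}{\mathcal{I}^{\mathrm{gen}}}
\DeclareMathOperator{\Ad}{Ad}

\title[Multiple correlation sequences on nilsystems]{A short proof of the structure theorem for multiple correlation sequences on nilsystems}
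\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shalom recently proved that an $\ell$-fold multiple correlation sequence on an ergodic nilsystem of any step is the sum of an $\ell$-step nilsequence and a null generalized $\ell$-step nilsequence. We give a short proof of this theorem from classical facts about lattices and orbits in nilmanifolds. A single induction on the dimension replaces quantitative equidistribution and the earlier nil plus null decompositions, and a single commutator computation replaces degree lowering. The proof also shows that the nilsequence can be taken to be basic.
\end{abstract}
\maketitle

\section{Introduction}
Furstenberg's proof of Szemer\'edi's theorem \cite{Fur77} turned the search for arithmetic progressions into the study of the following sequences.

\begin{definition}[Multiple correlation sequences]
Given $\ell\geq 1$ and an invertible measure-preserving system $\XX=(X,\mu,T)$, let $\MCS_\ell(\XX)$ be the set of sequences
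\[
c(n)=\int_X\prod_{i=0}^{\ell}f_i(T^{in}x)\,d\mu(x),\qquad n\in\Z,
\]
with $f_0,\dots,f_\ell\in L^\infty(\mu)$.
\end{definition}

For $\ell=1$ the spectral theorem describes these sequences. For general $\ell$, Shalom \cite{Sha} obtained a description when $\XX$ is a nilsystem, and our purpose is to give a simpler proof of his result. We begin with the notation needed to state it.

\subsection{Classes of sequences}
A \emph{$k$-step nilsystem} consists of a nilmanifold $G/\Gamma$, its Haar probability measure, and the translation by an element $\alpha\in G$. Here $G$ is a nilpotent Lie group of step at most $k$, possibly disconnected, and $\Gamma$ is a lattice, that is, a discrete cocompact subgroup. We use the conventions of \cite{Sha}.

\begin{definition}[Nilsequences and their variants]
Let $k\geq 1$. Consider a sequence $\psi(n)=F(\alpha^nx)$, where $x$ is a point of a $k$-step nilsystem and $F$ is a function on it.
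\begin{itemize}
\item[(1)] If $F$ is continuous, then $\psi$ is a \emph{basic $k$-step nilsequence}. The closed span of these sequences in $\ell^\infty(\Z)$ is $\NN_k$.
\item[(2)] If the system is ergodic and $F$ is Riemann integrable (bounded, and continuous at almost every point), then $\psi$ is a \emph{basic generalized $k$-step nilsequence}. The closed span of these is $\GenN_k$.
\item[(3)] The sequences in (2) for which $F$ can be chosen to vanish almost everywhere form the set $\GenNz_k$ of \emph{null generalized nilsequences}.
\item[(4)] $\GenI_k$ is the closed span of the sequences $\int_S\psi_s(n)\,d\nu(s)$, where $\nu$ is a complex Borel measure on a compact metric space $S$, and $(\psi_s)$ is a uniformly bounded family in $\GenN_k$ which is measurable in $s$ for each $n$.
\end{itemize}
\end{definition}

\subsection{The structure theorem}
A bounded sequence is \emph{null} if the averages of its absolute value over intervals tend to zero as the length of the interval grows. Bergelson, Host and Kra \cite{BHK} showed that for ergodic $\XX$ each element of $\MCS_\ell(\XX)$ differs from an element of $\NN_\ell$ by a null sequence; see \cite{Lei10,Lei15,AH} for polynomial extensions. Frantzikinakis \cite[Problem~1]{Fra} asked whether $\MCS_\ell(\XX)\subseteq\GenI_\ell$, and Bri\"et and Green \cite{BG} showed that ordinary nilsequences would not suffice here. For nilsystems, conjectures of Leibman \cite{Lei10} and of Frantzikinakis and Kuca \cite{FK} predicted that the relevant null sequences tend to zero. Shalom disproved these conjectures in \cite{ShaCounter}, and then established the following substitute \cite[Theorem~1.9]{Sha}.

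\begin{theorem}[Shalom's structure theorem]\label{main:thm}
For every ergodic nilsystem $\XX$, whatever its step, and every $\ell\geq1$,
\[
\MCS_\ell(\XX)\subseteq\NN_\ell+\GenNz_\ell\subseteq\GenI_\ell.
\]
\end{theorem}

\begin{remark}
Our proof allows arbitrary integer multiples $k_0n,\dots,k_\ell n$ as the times, and the summand in $\NN_\ell$ that it produces is a basic nilsequence. When $G$ is connected and simply connected, it applies to any $\ell+1$ translations, which need not commute or be ergodic (Proposition~\ref{connected:prop}).
\end{remark}

The only earlier proof that we know of is the one in \cite{Sha}. It combines the quantitative equidistribution theorem of Green and Tao \cite{GT} with the null sequence theorems of \cite{BHK,Lei10} and an analysis in real analytic charts. The step is then brought down to $\ell$ by a product construction and by the degree lowering method of \cite{FK}. We use none of these tools. Instead we prove the following statement directly; the terminology is recalled in Section~\ref{prelim:sec}.

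\begin{theorem}[Equidistribution in almost every fibre]\label{fibre:thm}
Let $N$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda$. Let $a\in N$, let $H$ be a rational subgroup, and let $K$ be its normal closure. Put $\Omega=N/K\Lambda$, with base point $o$ and Haar measure $m$, and let $\mu_\omega$ be the Haar measure on the fibre of $N/\Lambda\to\Omega$ over $\omega$. Then there is a Borel set $E\subseteq\Omega$, with $m(E)=0$ and $a^tE=E$ for all $t\in\R$, such that $a^{n_j}\mu_H\to\mu_\omega$ weakly whenever
\begin{equation}\label{good}
|n_j|\to\infty\qquad\text{and}\qquad a^{n_j}o\to\omega\notin E.
\end{equation}
\end{theorem}

\subsection{Outline of the proof}
Every limit $\nu$ of the measures $a^n\mu_H$ is invariant under a fixed one-parameter subgroup. Almost every orbit of this subgroup is evenly spread along a certain central torus. By induction on the dimension, we already know $\nu$ modulo this torus. This is enough to see that $\nu$ is carried by evenly spread orbits, so $\nu$ is invariant under the torus and is thereby determined. This proves Theorem~\ref{fibre:thm}.

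For Theorem~\ref{main:thm}, we take $H$ to be the diagonal of $G^{\ell+1}$. The kernels of the $\ell+1$ coordinate projections each map onto $N/K$ and have trivial intersection, which forces $N/K$ to have step at most $\ell$. Both summands are then read off from $\Omega$. A suspension takes care of disconnected groups. Appendix~\ref{poly:sec}, which is not needed for Theorem~\ref{main:thm}, treats the companion result of \cite{Sha} on polynomial orbits.

Several of the ingredients have a history. The comparison of a subnilmanifold with its normal closure is due to Leibman \cite{Lei10}, and the description of typical orbits in Lemma~\ref{central:lem} is in the spirit of \cite{Lei07}. Extracting unipotent invariance from limit measures is a standard device, see \cite{MS}. On nilmanifolds it was used by Polo \cite{Polo} and, together with an induction on the dimension, by Kra, Shah and Sun \cite{KSS}. Moving generic points along a compact group extension goes back to Furstenberg \cite{Fur61}, and the commutator computation is familiar from the theory of subdirect products, see \cite{BM}. From \cite{Sha} we take the idea of testing along the sequences \eqref{good}, the function $B$ and the auxiliary rotation in Lemma~\ref{symbol:lem}, and the use of marginals to pass to bounded functions. All of these steps are proved below.

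\section{Preliminaries}\label{prelim:sec}
From now on, simply connected groups are understood to be connected. In this section $N$ is a simply connected nilpotent Lie group with a lattice $\Lambda$. Lie algebras are denoted by the corresponding Gothic letters. The map $\exp:\mathfrak n\to N$ is a diffeomorphism which takes Lebesgue measure to Haar measure and subalgebras to closed connected subgroups, and $\Ad(g)$ is a polynomial in $\log g$. We write $g^t=\exp(t\log g)$, and $g\nu$ for the image of a measure $\nu$ under translation by $g$.

\subsection{Rational subgroups}
By a \emph{rational subgroup} we mean a closed connected subgroup $J$ in which $J\cap\Lambda$ is cocompact. We write $\mu_J$ for the $J$-invariant probability measure on $J\Lambda/\Lambda$.

\begin{theorem}[Mal'cev; see {\cite[Section~5.1]{CG}}]
The $\Q$-span $\mathfrak n_\Q$ of $\log\Lambda$ is a rational form of the Lie algebra $\mathfrak n$. A closed connected subgroup is rational if and only if its Lie algebra is spanned by vectors in $\mathfrak n_\Q$. If $J$ is normal and rational, then $\Lambda J/J$ is a lattice in the simply connected group $N/J$.
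\end{theorem}

By linear algebra, it follows that there are only countably many rational subgroups, and that the centre and the terms of the lower central series are rational. Likewise, rationality is preserved by intersections, by normal closures, and by images and preimages under $N\to N/J$. The smallest rational subgroup containing a given set is called its \emph{rational hull}.

Let $K$ be normal and rational, and let $\omega=gK\Lambda\in\Omega=N/K\Lambda$. The measure $\mu_\omega=g\mu_K$ is the unique $K$-invariant probability measure on the fibre over $\omega$. It depends continuously on $\omega$, and
\begin{equation}\label{disintegration}
b\mu_\omega=\mu_{b\omega}\quad(b\in N),\qquad\int_\Omega\mu_\omega\,dm(\omega)=\mu_N.
\end{equation}
The second identity holds because its left side is $N$-invariant.

\subsection{Orbits of points}
We need two classical facts.

\begin{theorem}[L.~Green's criterion \cite{AGH,Par}]\label{green:thm}
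If the rational hull of $u\in N$ is $N$, then the flow $(u^t)_{t\in\R}$ on $N/\Lambda$ is uniquely ergodic. In particular, each of its orbits is equidistributed with respect to $\mu_N$.
\end{theorem}

The hypothesis is usually stated as minimality of the induced linear flow on the torus $N/[N,N]\Lambda$. If that flow is not minimal, then the orbit of $0$ lies in a proper subtorus, which lifts to a proper rational subgroup containing $u$.

\begin{theorem}[Orbit closures; see {\cite[Section~2]{Lei05}}]\label{closure:thm}
The closure of an orbit in a $k$-step nilsystem is a subnilmanifold. With its own Haar measure it is an ergodic $k$-step nilsystem. Ergodic nilsystems are uniquely ergodic.
\end{theorem}

\section{Proof of Theorem~\ref{fibre:thm}}
We first show that, away from a null set, invariance under a flow forces invariance under a central subgroup.

\begin{lemma}[Central invariance]\label{central:lem}
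Let $K$ be a normal rational subgroup of $N$ and let $1\neq u\in K$. There are a non-trivial rational subgroup $Z\leq K$, central in $N$, and a Borel set $R\subseteq N/\Lambda$ such that:
\begin{itemize}
\item[(i)] $\mu_N(R)=1$;
\item[(ii)] $bR=R$ for every $b\in N$ which commutes with the flow $(u^t)$;
\item[(iii)] every $(u^t)$-invariant probability measure $\nu$ with $\nu(R)=1$ is $Z$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=\log u$, and let $W\leq K$ be the rational hull of the conjugacy class of $u$. Its Lie algebra contains the span of $\Ad(N)v$. This span is a non-zero ideal of the nilpotent algebra $\mathfrak n$, so it contains a non-zero central vector. Hence the intersection $Z$ of $W$ with the centre of $N$ is a non-trivial rational subgroup. Let $R$ be the set of $x\in N/\Lambda$ such that
\begin{equation}\label{Rdef}
\lim_{T\to\infty}\frac1T\int_0^T\bigl(F(zu^tx)-F(u^tx)\bigr)\,dt=0\qquad\text{for all }F\in C(N/\Lambda),\ z\in Z.
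\end{equation}
It suffices to test a countable dense set of pairs $(F,z)$, so $R$ is Borel. Replacing $F$ by $F(b^{\pm1}\,\cdot\,)$ gives (ii). Integrating \eqref{Rdef} against $\nu$ gives (iii), by dominated convergence.

For (i), let $J\subsetneq W$ be rational. The set of $g\in N$ with $\Ad(g^{-1})v\in\mathfrak j$ is defined by polynomial equations in $\log g$. It is not all of $N$, by the minimality of $W$, so it is Haar null. As there are countably many $J$, the rational hull of $g^{-1}ug$ equals $W$ for almost every $g$. For such $g$, Theorem~\ref{green:thm} applied to $W/(W\cap\Lambda)$ shows that the orbit
\[
u^tg\Lambda=g\,(g^{-1}ug)^t\Lambda
\]
is equidistributed with respect to $g\mu_W$. This measure is $Z$-invariant, since $Z$ is central and lies in $W$. Thus $g\Lambda\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibre:thm}]
We induct on $\dim N$. If $H$ is trivial, then so is $K$. The measures $a^n\mu_H$ and $\mu_\omega$ are then the point masses at $a^no$ and $\omega$, and we take $E=\emptyset$.

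Otherwise, fix $0\neq h\in\mathfrak h$. The map $t\mapsto\Ad(a^t)h$ is a non-zero polynomial with values in $\mathfrak k$. Let $t^dv$ be its leading term, where $d\geq0$ and $v\neq0$, and put $u=\exp v\in K$. The flows $(a^t)$ and $(u^t)$ commute, because
\[
\Ad(a^s)v=\lim_{t\to\infty}t^{-d}\Ad(a^{s+t})h=v.
\]
For each $s\in\R$ and $n\neq 0$, the measure $a^n\mu_H$ is invariant under the element
\[
a^n\exp(sn^{-d}h)\,a^{-n}=\exp\bigl(sn^{-d}\Ad(a^n)h\bigr),
\]
which tends to $u^s$ as $|n|\to\infty$. Hence every weak limit point of $a^n\mu_H$, as $|n|\to\infty$, is $(u^t)$-invariant.

Let $Z$ and $R$ be given by Lemma~\ref{central:lem}. Apply the induction hypothesis to $N/Z$ and the images of $\Lambda$, $a$ and $H$. The normal closure of the image of $H$ is $K/Z$, so the space $\Omega$ and the flow on it are unchanged. We obtain an exceptional set $E'\subseteq\Omega$, and we put
\[
E=E'\cup\{\omega\in\Omega:\mu_\omega(R)<1\}.
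\]
By \eqref{disintegration} and parts (i) and (ii) of the lemma, this Borel set is null and $(a^t)$-invariant.

Assume \eqref{good}, and let $\nu$ be a weak limit point of $a^{n_j}\mu_H$. By compactness it is enough to show that $\nu=\mu_\omega$. Let $\bar\nu$ be the average of the translates of $\nu$ by the compact group $Z/(Z\cap\Lambda)$. Since $\omega\notin E'$, the measures $\nu$ and $\mu_\omega$ have the same image in $N/Z\Lambda$. As $\mu_\omega$ is $Z$-invariant, this says that $\bar\nu=\mu_\omega$. By (ii), the set $R$ is $Z$-invariant, and therefore
\[
\nu(R)=\bar\nu(R)=\mu_\omega(R)=1.
\]
Now (iii) shows that $\nu$ is $Z$-invariant, so $\nu=\bar\nu=\mu_\omega$.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}
\subsection{Constructing the null generalized nilsequence}
The next lemma converts convergence along the sequences \eqref{good} into membership in $\GenNz_k$.

\begin{lemma}[The error term]\label{symbol:lem}
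In the setting of Theorem~\ref{fibre:thm}, suppose that $N$ is the rational hull of $H\cup\{a\}$ and that $N/K$ has step at most $k$, where $k\geq1$. Let $c\in\ell^\infty(\Z)$ and $\Phi\in C(\Omega)$ be such that $c(n_j)\to\Phi(\omega)$ whenever \eqref{good} holds. Then the sequence $c(n)-\Phi(a^no)$ belongs to $\GenNz_k$.
\end{lemma}

\begin{proof}
Let $\T=\R/\Z$, and let $\Omega'$ be the closure of the orbit $x_n=(a^no,n\sqrt2)$ in $\Omega\times\T$. By Theorem~\ref{closure:thm}, it is an ergodic $k$-step nilsystem. Let $m'$ be its Haar measure, and let $\rho$ be the projection of $m'$ to $\Omega$. Since $\rho$ is $a$-invariant, $\int_0^1a^t\rho\,dt$ is invariant under the flow $(a^t)$. The rational hull of $aK$ is $N/K$, so this measure is $m$ by Theorem~\ref{green:thm}. As $E$ is flow-invariant, we get $\rho(E)=m(E)=0$. The points $x_n$ are distinct and have equal mass, so they also form an $m'$-null set.

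Define a bounded function $B$ on $\Omega'$ by $B(x_n)=c(n)-\Phi(a^no)$, and $B=0$ off the orbit. It vanishes almost everywhere. Let $x=(\omega,y)\in\Omega'$ lie off the orbit, with $\omega\notin E$; almost every point has this form. If $x_{n_j}\to x$, then \eqref{good} holds, and so
\[
B(x_{n_j})\to\Phi(\omega)-\Phi(\omega)=0=B(x).
\]
Thus $B$ is continuous at $x$, and hence Riemann integrable.
\end{proof}

\subsection{The case of a simply connected group}

\begin{proposition}[Correlations of arbitrary translations]\label{connected:prop}
Let $X=G/\Gamma$ be a nilmanifold with Haar measure $\mu$, where $G$ is simply connected. Let $\ell\geq1$, $\alpha_0,\dots,\alpha_\ell\in G$ and $f_0,\dots,f_\ell\in L^\infty(\mu)$. Then
\[
c(n)=\int_X\prod_{i=0}^\ell f_i(\alpha_i^nx)\,d\mu(x)
\]
is the sum of a basic $\ell$-step nilsequence and an element of $\GenNz_\ell$.
\end{proposition}

\begin{proof}
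Let $H$ be the diagonal subgroup of $G^{\ell+1}$, let $a=(\alpha_0,\dots,\alpha_\ell)$, and let $N$ be the rational hull of $H\cup\{a\}$ with respect to $\Gamma^{\ell+1}$. Put $\Lambda=N\cap\Gamma^{\ell+1}$, regard $N/\Lambda$ as a closed subset of $X^{\ell+1}$, and take $K$, $\Omega$ and $E$ from Theorem~\ref{fibre:thm}.

We claim that $N/K$ has step at most $\ell$. Let $N_i$ be the kernel of the $i$-th coordinate projection $N\to G$. This projection maps $H$ onto $G$, so $N=N_iH$, and $N_i$ maps onto $N/K$. Since the $N_i$ are normal,
\[
[\,\cdots[[N_0,N_1],N_2],\dots,N_\ell]\subseteq N_0\cap\dots\cap N_\ell=\{1\}.
\]
The image of the left side in $N/K$ is the $(\ell+1)$-st term of the lower central series of $N/K$, which proves the claim.

We may assume that the $f_i$ are Borel functions bounded by $1$. With $F=f_0\otimes\dots\otimes f_\ell$ we have $c(n)=\int F\,d(a^n\mu_H)$. Put $\Phi(\omega)=\int F\,d\mu_\omega$. If the $f_i$ are continuous, then Theorem~\ref{fibre:thm} gives:
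\begin{equation}\label{limit}
\Phi\text{ is continuous, and }c(n_j)\to\Phi(\omega)\text{ whenever \eqref{good} holds.}
\end{equation}
To extend this to all $f_i$, note that every coordinate marginal of $a^n\mu_H$ is $\mu$. The same holds for $\mu_\omega$: it is $H$-invariant, so its marginals are $G$-invariant. Hence, replacing the $f_i$ by continuous functions $f_i'$ bounded by $1$ changes both $c$ and $\Phi$ by at most $\sum_i\|f_i-f_i'\|_{L^1(\mu)}$ in the supremum norm. This can be made arbitrarily small, and $E$ does not depend on the functions, so \eqref{limit} holds in general.

Therefore $\Phi(a^no)$ is a basic $\ell$-step nilsequence, and $c(n)-\Phi(a^no)$ lies in $\GenNz_\ell$ by Lemma~\ref{symbol:lem}.
\end{proof}

\subsection{Removing the assumption on the group}\label{suspension:sec}
Let $X=G/\Gamma$, with Haar measure $\mu$ and translation $\alpha$, be any ergodic nilsystem. We pass to its suspension, by the usual construction.

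Let $L$ be the universal cover of the identity component of $G$. As $G$ is nilpotent, $\Ad(\alpha)$ is unipotent, so it equals $e^D$ for a nilpotent derivation $D$ of $\mathfrak g$. Form the simply connected group
\[
\widehat G=L\rtimes\{\sigma^t:t\in\R\},
\]
where conjugation by $\sigma^t$ is the automorphism of $L$ with derivative $e^{tD}$. This group is nilpotent: if $\mathfrak g=\mathfrak g_1\supseteq\mathfrak g_2\supseteq\cdots$ is the lower central series, then $\widehat{\mathfrak g}$ and the subspaces $\mathfrak g_{j+1}+D^r\mathfrak g_j$ ($j\geq1$, $r\geq0$) form a central series of $\widehat{\mathfrak g}$.

The covering map extends, by $\sigma\mapsto\alpha$, to a homomorphism $L\rtimes\sigma^{\Z}\to G$ which is a local isomorphism. The orbits of $L\rtimes\sigma^{\Z}$ in $X$ are thus open and $\alpha$-invariant, and by ergodicity there is only one. So $X=(L\rtimes\sigma^{\Z})/\widehat\Gamma$, where $\widehat\Gamma$ is the preimage of $\Gamma$, a discrete group. Put $\widehat X=\widehat G/\widehat\Gamma$. It is compact, and $(t,x)\mapsto\sigma^tx$ is a Borel isomorphism from $[0,1)\times X$ onto $\widehat X$. The measure $\widehat\mu=\int_0^1\sigma^t\mu\,dt$ is invariant under the normal subgroup $L$ and under the flow $(\sigma^t)$, so it is the Haar measure of $\widehat X$.

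Given $f_0,\dots,f_\ell\in L^\infty(\mu)$, put $\widehat f_i(\sigma^tx)=f_i(x)$ for $0\leq t<1$ and $x\in X$. For any integers $k_0,\dots,k_\ell$,
\[
\int_X\prod_{i=0}^\ell f_i(\alpha^{k_in}x)\,d\mu(x)=\int_{\widehat X}\prod_{i=0}^\ell\widehat f_i(\sigma^{k_in}y)\,d\widehat\mu(y).
\]
By Proposition~\ref{connected:prop}, this is a basic $\ell$-step nilsequence plus an element of $\GenNz_\ell$. Taking $k_i=i$ gives the first inclusion of Theorem~\ref{main:thm}.

For the second, a basic nilsequence can be realized on its orbit closure, so $\NN_\ell\subseteq\GenN_\ell$ by Theorem~\ref{closure:thm}. Hence $\NN_\ell+\GenNz_\ell\subseteq\GenN_\ell$, and taking $\nu$ to be a point mass shows that $\GenN_\ell\subseteq\GenI_\ell$. Theorem~\ref{main:thm} is proved.\qed

\appendix
\section{Polynomial orbits of subnilmanifolds}\label{poly:sec}
Let $X=G/\Gamma$ be any nilmanifold, let $H\leq G$ be a rational subgroup, and let $F\in C(X)$. Let $g(n)=a_1^{p_1(n)}\cdots a_r^{p_r(n)}$, where $a_i\in G$ and the $p_i$ are integer-valued polynomials. The standard lift to a group of polynomial maps reduces the next statement to the linear case.

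\begin{proposition}[Polynomial translates]\label{poly:prop}
The sequence $\int F\,d(g(n)\mu_H)$ is the sum of a basic nilsequence and an element of $\GenNz_s$, for some $s$.
\end{proposition}

\begin{proof}
We may assume that $G$ is generated by its identity component and the $a_i$. By \cite[1.11]{Lei05}, $X$ then embeds as a subnilmanifold in a nilmanifold of a simply connected group, in such a way that all translations extend. After extending $F$ continuously, we may therefore assume that $G$ is simply connected.

Let $d$ bound the degrees of the $p_i$. Let $\mathfrak p$ be the span of the maps $t\mapsto t^kw$ from $\R$ to $\mathfrak g$, where $j\geq1$, $w\in\mathfrak g_j\cap\log\Gamma$ and $0\leq k\leq jd$. As these $w$ span $\mathfrak g_j$, the space $\mathfrak p$ is a nilpotent Lie algebra under the pointwise bracket. So $P=\exp\mathfrak p$ is a simply connected group of maps $\R\to G$, which contains $g$ and the constants. The subgroup $\Gamma_P=\{\varphi\in P:\varphi(\Z)\subseteq\Gamma\}$ is discrete and its logarithms span $\mathfrak p$, so it is a lattice \cite[Theorem~2.1]{Rag}.

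As in Section~\ref{suspension:sec}, with $D=d/dt$, form the nilpotent group $\widehat P=P\rtimes\sigma^{\R}$, in which $\sigma^t\varphi\sigma^{-t}=\varphi(\cdot+t)$. It has the lattice $\widehat\Gamma=\Gamma_P\rtimes\sigma^\Z$, and the constant maps with values in $H$ form a rational subgroup, still denoted by $H$. Extend the function $\varphi\Gamma_P\mapsto F(\varphi(0)\Gamma)$ from the closed subset $P/\Gamma_P$ to a continuous function $\widehat F$ on $\widehat P/\widehat\Gamma$. With $a=g^{-1}\sigma g$ we have
\[
\widehat F(ga^nh\widehat\Gamma)=\widehat F(\sigma^ngh\widehat\Gamma)=F(g(n)h\Gamma)\qquad(h\in H).
\]
Our sequence is thus $\int\widehat F(g\,\cdot\,)\,d(a^n\mu_H)$. Now apply Theorem~\ref{fibre:thm} and Lemma~\ref{symbol:lem} in the rational hull of $H\cup\{a\}$, with $\Phi(\omega)=\int\widehat F(g\,\cdot\,)\,d\mu_\omega$.
\end{proof}

Let $K$ be the normal closure of $H$ in $G$, which is again rational (see \cite{Lei15}), and put
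\[
b_F(n)=\int F\,d(g(n)\mu_H)-\int F\,d(g(n)\mu_K).
\]

\begin{corollary}[Comparison with the normal closure]\label{poly:cor}
The sequence $b_F$ belongs to $\GenNz_s$ for some $s$ if and only if it is null.
\end{corollary}

\begin{proof}
Every element of $\GenNz_s$ is null, by unique ergodicity: if $B$ is Riemann integrable and vanishes almost everywhere, then $|B|$ has continuous majorants of arbitrarily small integral. Conversely, the function $F_K(x\Gamma)=\int F\,d(x\mu_K)$ is continuous and $K$-invariant, so $b_F(n)=\int(F-F_K)\,d(g(n)\mu_H)$. By Proposition~\ref{poly:prop}, $b_F=\psi+e$ with $\psi$ a basic nilsequence and $e\in\GenNz_s$. If $b_F$ is null, then so is $\psi$. The orbit defining $\psi$ equidistributes to a measure of full support on its closure (Theorem~\ref{closure:thm}), so $\psi=0$.
\end{proof}

\begin{remark}
Theorem~1.11 of \cite{Sha} asserts that $b_F\in\GenNz_s$ provided that $X$ is connected, $g(0)=1$, the translates $g(n)H\Gamma/\Gamma$ have dense union, and $G$ is generated by its identity component and $g(\Z)$. Its proof quotes the nullity of $b_F$ from \cite[Proposition~3.1]{Lei10}. Corollary~\ref{poly:cor} recovers the conclusion in every case where this input holds.

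The input cannot be omitted when $G$ is disconnected and $g$ is non-linear. Let $G$ be generated by the translations of $\R^3$ and the shears
\[
U(x,y,z)=(x,y+x,z),\qquad V(x,y,z)=(x,y,z+y).
\]
Let $\Gamma$ be generated by $\Z^3$, $U$ and $V$, so that $X=\T^3$. Take $H=\R\times\{0\}^2$ and $g(n)=\tau^nU^nV^{n(n-1)/2}$, where $\tau$ is the translation by $(0,0,\theta)$ with $\theta$ irrational. Then $g(n)H\Gamma/\Gamma=\{(x,nx,n\theta):x\in\T\}$, the four conditions above hold, and $K=\R^3$. Yet $F=e^{2\pi iz}$ gives $b_F(n)=e^{2\pi in\theta}$, which is not null. This example has no bearing on Theorem~\ref{main:thm}.
\end{remark}

\end{document}
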